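\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\DeclareMathOperator*{\osc}{osc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title{A short proof of the weak Harnack inequality for unbounded functions
in De Giorgi classes with generalized Orlicz growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Ciani, Henriques and Skrypnik proved a weak Harnack inequality for
non-negative functions $u\in L^s_{loc}(\Omega)$ in De Giorgi classes whose
constant depends on the radius and on the level. We give a short,
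self-contained proof, based on one gradient estimate for $\log u$. It needs no
expansion of positivity, clustering lemma, Krylov--Safonov covering or
John--Nirenberg inequality. The integrability of $u$ is used once, in a final
application of H\"older's inequality. The proof also gives the optimal power
$1/(p-1)$ in the exponential constant, and a linear dependence on the
$L^s$-norm.
\end{abstract}

\section{Introduction and main results}

Since the work of Zhikov \cite{Zhi} and Marcellini \cite{Mar}, much attention
has been paid to minimizers of integrals
\[
\int_\Omega \varPhi(x,|\nabla u|)\,dx
\]
whose growth changes from point to point. The standard models are
$\varPhi(x,t)=t^{p(x)}$ and $\varPhi(x,t)=t^p+a(x)t^q$. These problems are not
homogeneous, and their Harnack constants generally depend on the size of $u$.
For bounded functions this size is measured by the supremum, as in
\cite{Alk,BCM}. For unbounded supersolutions an $L^s$-norm can be used instead:
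see Harjulehto, Kinnunen and Lukkari \cite{HKL} for variable exponents, and
Benyaiche, Harjulehto, H\"ast\"o and Karppinen \cite{BHHK} for generalized
Orlicz growth.

When no equation is available one works in De Giorgi classes. For standard
growth, the weak Harnack inequality in these classes is due to DiBenedetto and
Trudinger \cite{DT}. Savchenko, Skrypnik and Yevgenieva \cite{SSY} extended it
to unbounded functions with generalized Orlicz growth. Ciani, Henriques and
Skrypnik \cite{CHS} then introduced wider classes, defined without reference to
$\varPhi$, which allow non-logarithmic continuity conditions on the integrand.
The purpose of this note is to give a simpler proof of their main theorem.

\bigskip
\noindent\textbf{Main Result.} Let $\Omega\subset\mathbb R^n$ be a bounded
domain. Fix $s\in(0,\infty]$ and put $s_\star=s/(n+s)$, with $s_\star=1$ and
$1/s=0$ if $s=\infty$. Let $\lambda(\cdot)\in(0,1]$ be non-decreasing, let
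$\mu(\cdot)\ge1$ be non-increasing, and let $\Lambda(y,r,k)$ be a positive
function. The hypotheses of \cite{CHS} are the following.
\begin{itemize}
\item[$(\Lambda_s)$] If $B_{8r}(y)\subset\Omega$ and
$r\le k\le\lambda(r)|B_r|^{-1/s}$, then
$\Lambda(y,r,k)\le\mu\big((r/k)^{s_\star}\big)$.
\item[$(\lambda)$] If $0<r\le\rho$, then $\lambda(\rho)\le(\rho/r)\lambda(r)$.
\end{itemize}
We write $B_r=B_r(0)$, and all infima are essential infima. The proportion of a
ball $B$ on which $u\le k$ is denoted by
\[
[u\le k]_B:=\frac{|B\cap\{u\le k\}|}{|B|},
\]
and similarly for other conditions.

\begin{definition}\label{def}
Let $c>0$, $q\ge p>1$ and $0\le\delta<p/n$. A function
$u\in W^{1,p}_{loc}(\Omega)$ belongs to $DG^-_{p,\Lambda}(\Omega)$ if
\begin{equation}\label{DG}
\fint_{B_{(1-\sigma)r}(y)}|\nabla(u-k)_-|^p\,dx\le
\frac{c}{\sigma^q}\,\Lambda(y,r,k)\Big(\frac kr\Big)^p\,
[u\le k]_{B_r(y)}^{1-\delta}
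\end{equation}
whenever $B_{8r}(y)\subset\Omega$, $k>0$, $0<\sigma\le\frac12$ and
$[u\le k]_{B_r(y)}>0$.
\end{definition}

\begin{theorem}\label{main}
Assume $(\Lambda_s)$ and $(\lambda)$, and let
$u\in DG^-_{p,\Lambda}(\Omega)\cap L^s_{loc}(\Omega)$ be non-negative. Put
$\beta=1/(p-1)$. There is $C_1=C_1(n,p,q,c,\delta)$ such that, whenever
$B_{8\rho}(x_0)\subset\Omega$ and
$0<\theta\le\big(C_1[\mu(\rho)]^\beta+\frac1s\big)^{-1}$,
\begin{equation}\label{WH}
\bigg(\fint_{B_\rho(x_0)}u^\theta\,dx\bigg)^{\frac1\theta}\le
\frac{C_2}{\lambda(\rho)}\,e^{C_1[\mu(\rho)]^\beta}
\Big\{\inf_{B_{\rho/2}(x_0)}u+\rho\Big\},
\end{equation}
where $C_2=\big(1+2^n/|B_1|\big)^{1/s}\big(1+\|u\|_{L^s(B_\rho(x_0))}\big)$.
\end{theorem}

This contains \cite[Theorem 1.1]{CHS}, where $\beta$ is larger and the range of
$\theta$ has $2/s$ in place of $1/s$. As in that paper, $s$ is a fixed
parameter on which $C_2$ may depend. Example \ref{sharp} shows that our value
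of $\beta$ is optimal.

\medskip
The difficulty is that on a ball of radius $r\le\rho$ the hypotheses give
$\Lambda\le\mu(\rho)$ only for a range of levels, which we take to be
$\rho\le k\le Kr/\rho$ with $K=\lambda(\rho)(2\rho)^{-n/s}$. This range shrinks
with $r$, so \cite{DT} does not apply directly, even to $\min\{u,K\}$. In
\cite{CHS}, a critical-mass lemma and a measure-shrinking argument are combined
into an expansion of positivity. The clustering lemma of \cite{DGV} supplies a
small ball from which to start. The expansion is then iterated, and at each
step the constants, which depend on the current level, must be tracked and the
next level shown to be admissible.

We instead work with one function $v$, essentially $h^{-1}\log u$. For $h$ of
order $[\mu(\rho)]^{1/(p-1)}$, the gradient of $v$ is small in $L^1$ between
any two admissible levels at distance one. After this estimate $\mu$ and
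$\lambda$ play no role. The smallness shows that $v\le j$ on a fixed portion of
\emph{every} ball of radius $2^{2-j}\rho$ centered in $B_\rho(x_0)$. Comparing
$v$ with its translates then shows that $\{v>j+1\}$ has relative measure
$O(2^{-j})$. This is the weak Harnack inequality for $\min\{u,K\}$, and
H\"older's inequality removes the truncation.

\begin{remark}
The ingredients have classical sources. The use of $\log u$ is due to Moser
\cite{Mos}, and a sharp exponential dependence on the ellipticity ratio goes
back to Bombieri and Giusti \cite{BG}. The summation over dyadic levels in
Lemma \ref{log} and the iteration in Step 1 of Theorem \ref{decay} are De
Giorgi's \cite{DeG}. The closest logarithmic estimate for De Giorgi classes
that we know is that of DiBenedetto and Gianazza
\cite[Proposition 3.1]{DBG}; see also \cite{CGL}. Step 2 compares quantiles on
nested balls, as in the John--Str\"omberg theory \cite{Str}. Step 3 is a short
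substitute, in contrapositive form, for local clustering \cite{DGV,DIV}, which
is used to prove weak Harnack inequalities in \cite{Liao,SSY,CHS}.
\end{remark}

\begin{remark}
In \cite{CHS}, inequality \eqref{DG} is required for all $\sigma\in(0,1)$, so
our class contains the one defined there. Since the left-hand side is an
average, letting $\sigma\uparrow1$ would give a pointwise bound on $\nabla u$.
The energy estimates for minimizers do not provide such a bound, and we make no
use of it.
\end{remark}

\noindent\textbf{Structure of the paper.} Section \ref{aux} contains the
logarithmic estimate. In Section \ref{proof} we deduce the decay of the level
sets and Theorem \ref{main}. Section \ref{appl} recalls the application to
generalized Orlicz growth and proves the optimality of $\beta$.

\section{Auxiliary Results}\label{aux}

The letter $\gamma\ge1$ denotes constants that depend only on the data
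$n,p,q,c,\delta$ and may differ from one occurrence to the next. We put
$p'=p/(p-1)$. Since $\delta<p/n$, we can fix a number $\tau$, depending only on
the data, with
\[
1-\frac1n<\tau<1-\frac\delta p .
\]

\subsection{Two facts on Sobolev functions}

The first is the translation estimate
\begin{equation}\label{transl}
\int_{B_1}|w(y+z)-w(y)|\,dy\le|z|\int_{B_2}|\nabla w|\,dx,
\qquad w\in W^{1,1}(B_2),\quad |z|\le1,
\end{equation}
obtained by integrating $\nabla w$ along segments. The second is De Giorgi's
isoperimetric inequality.

\begin{lemma}\label{iso}
If $B$ is a ball of radius $r$, $f\in W^{1,1}(B)$ and $a<b$, then
\[
(b-a)\min\big\{[f\le a]_B,\,[f>b]_B\big\}^\tau
\le\gamma\, r\fint_B|\nabla f|\,\mathbf 1_{\{a<f\le b\}}\,dx .
\]
\end{lemma}

\begin{proof}
Apply the Sobolev--Poincar\'e inequality
$\big(\fint_B|w-w_B|^{1/\tau}\big)^\tau\le\gamma r\fint_B|\nabla w|$ to
$w=\min\{\max\{f,a\},b\}$. The mean $w_B$ is at distance at least $(b-a)/2$
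from one of the values $a$, $b$.
\end{proof}

\subsection{The logarithmic estimate}

Let $u$ and $B_{8\rho}(x_0)$ be as in Theorem \ref{main}, and set
$K=\lambda(\rho)(2\rho)^{-n/s}$. If $r\le\rho\le k\le Kr/\rho$, then
$(\lambda)$ and $|B_r|\le(2\rho)^n$ give
\[
r\le k\le\lambda(r)|B_r|^{-1/s},\qquad
\frac rk\ge\frac\rho K\ge\rho^{1+n/s}=\rho^{1/s_\star}.
\]
For such $r$ and $k$, condition $(\Lambda_s)$ gives $\Lambda\le\mu(\rho)$.
Hence $U(x)=u(x_0+\rho x)/\rho$ satisfies, with $M=K/\rho$,
\begin{equation}\label{energy}
\frac1{|B_r|}\int_{B_{(1-\sigma)r}(y)}|\nabla(U-k)_-|^p\,dx\le
\frac{c\,\mu(\rho)}{\sigma^q}\Big(\frac kr\Big)^p[U\le k]_{B_r(y)}^{1-\delta}
\qquad\text{for }1\le k\le Mr,
\end{equation}
whenever $B_{8r}(y)\subset B_8$, $0<\sigma\le\frac12$ and
$[U\le k]_{B_r(y)}>0$. This is our only use of $(\Lambda_s)$ and $(\lambda)$.

For an integer $h\ge1$ to be chosen, define
\[
m=1+\inf_{B_{1/2}}U,\qquad
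v=\frac1h\log_2\max\Big\{\frac Um,1\Big\},\qquad
T=\frac1{2h}\log_2\frac Mm,\qquad
\varepsilon=\Big(\frac{\mu(\rho)}{h^{p-1}}\Big)^{\frac1p}.
\]
Then $v\in W^{1,p}_{loc}(B_8)$, $v\ge0$, and $v$ vanishes on a subset of
$B_{1/2}$ of positive measure. Put
\[
G_t=|\nabla v|\,\mathbf 1_{\{t-1<v\le t\}} .
\]

\begin{lemma}\label{log}
Let $0<t\le T$. If $B_{8r}(y)\subset B_8$, $r\ge2^{-T}$ and
$0<\sigma\le\frac12$, then
\begin{equation}\label{log1}
\frac r{|B_r|}\int_{B_{(1-\sigma)r}(y)}G_t\,dx
\le\gamma\,\varepsilon\,\sigma^{-q/p}\,[v\le t]_{B_r(y)}^{1-\delta/p}.
\end{equation}
Consequently,
\begin{equation}\label{log2}
r\fint_{B_r(y)}G_t\,dx\le\gamma\,\varepsilon
\qquad\text{for }y\in B_1\text{ and }2^{2-T}\le r\le2 .
\end{equation}
\end{lemma}

\begin{proof}
For $0\le i\le h$ let $k_i=m2^{ht-i}$ and $a_i=[U\le k_i]_{B_r(y)}$. Then
$a_0=[v\le t]_{B_r(y)}$ and
\[
k_i\le m2^{hT}=M2^{-hT}\le Mr .
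\]
Up to a null set, $G_t$ vanishes outside the $h$ layers
$E_i=B_r(y)\cap\{k_{i+1}<U\le k_i\}$, $0\le i<h$, and also where $U\le m$. So
we need only consider layers with $k_i>m\ge1$ and $a_i>0$. For these
\eqref{energy} holds with $k=k_i$, and
$|\nabla v|\le\gamma(hk_i)^{-1}|\nabla(U-k_i)_-|$ a.e.\ on $E_i$.

Put $\kappa=(p-\delta)/(p-1)>0$. H\"older's inequality and \eqref{energy} give
\begin{align*}
\frac r{|B_r|}\int_{B_{(1-\sigma)r}(y)\cap E_i}|\nabla v|\,dx
&\le\frac\gamma h\Big(\frac{\mu(\rho)}{\sigma^q}\Big)^{\frac1p}
\big(a_i^{\kappa-1}(a_i-a_{i+1})\big)^{\frac1{p'}}\\
&\le\frac\gamma h\Big(\frac{\mu(\rho)}{\sigma^q}\Big)^{\frac1p}
\big(a_i^\kappa-a_{i+1}^\kappa\big)^{\frac1{p'}},
\end{align*}
where the second line uses $1-z^\kappa\ge\min\{1,\kappa\}(1-z)$ for
$z=a_{i+1}/a_i\in[0,1]$. By H\"older's inequality for sums and telescoping,
\[
\sum_{i=0}^{h-1}\big(a_i^\kappa-a_{i+1}^\kappa\big)^{1/p'}
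\le h^{1/p}a_0^{\kappa/p'}=h^{1/p}a_0^{1-\delta/p}.
\]
This proves \eqref{log1}.

For \eqref{log2}, cover $B_r(y)$ by at most $\gamma$ balls $B_{r/8}(z)$ with
$z\in B_r(y)\subset B_3$. Since $B_{2r}(z)\subset B_8$ and $r/4\ge2^{-T}$, we
may apply \eqref{log1} on each $B_{r/4}(z)$ with $\sigma=\frac12$, and add.
\end{proof}

\section{The Weak Harnack Inequality: proof of Theorem \ref{main}}\label{proof}

\subsection{Decay of the level sets}

\begin{theorem}\label{decay}
There is $\varepsilon_0\in(0,1)$, depending only on the data, such that if
$\varepsilon\le\varepsilon_0$ then
\[
[v>t]_{B_1}\le\gamma\,2^{-t}\qquad\text{for }0\le t\le T .
\]
\end{theorem}

\begin{proof}
The bound is trivial for $t<3$, so assume $3\le t\le T$.

\smallskip
\noindent\emph{Step 1: $|B_1\cap\{v\le1\}|>\frac12|B_{1/2}|$.}
For $j\ge0$ let
\[
t_j=2^{-j},\qquad R_j=\tfrac12+2^{-j-1},\qquad Y_j=|B_{R_j}\cap\{v\le t_j\}|,
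\]
and suppose to the contrary that $Y_0\le\frac12|B_{1/2}|$. Then
$|B_{R_{j+1}}\cap\{v>t_j\}|\ge|B_{1/2}|-Y_0\ge Y_{j+1}$. Apply Lemma \ref{iso}
on $B_{R_{j+1}}$ with the levels $t_{j+1}<t_j$, and then \eqref{log1} on
$B_{R_j}$ with $\sigma=1-R_{j+1}/R_j\in[2^{-j-2},\frac12]$. We get
\[
2^{-j-1}Y_{j+1}^\tau\le\gamma\int_{B_{R_{j+1}}}G_{t_j}\,dx
\le\gamma\,\varepsilon\,2^{jq/p}\,Y_j^{1-\delta/p}.
\]
Thus $Y_{j+1}\le\gamma\varepsilon^{1/\tau}b^jY_j^{1+\alpha}$, where
$b=2^{(1+q/p)/\tau}$ and $1+\alpha=(1-\delta/p)/\tau>1$. If
$\gamma\varepsilon_0^{1/\tau}|B_1|^\alpha\le b^{-1/\alpha}$, induction gives
$Y_j\le|B_1|\,b^{-j/\alpha}\to0$. This is impossible, because
$Y_j\ge|B_{1/2}\cap\{v=0\}|>0$.

\smallskip
\noindent\emph{Step 2: with $\eta=\frac12\,4^{-n}$ and $r_j=2^{2-j}$,}
\begin{equation}\label{every}
[v\le j]_{B_{r_j}(y)}\ge\eta\qquad
\text{for every }y\in B_1\text{ and every integer }1\le j\le T .
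\end{equation}
For $j=1$ this follows from Step 1, since $B_2(y)\supset B_1$. Suppose that it
holds for some $j\le T-1$, and let $B=B_{r_j}(y)$. By Lemma \ref{iso} and
\eqref{log2},
\[
\min\big\{[v\le j]_B,\,[v>j+1]_B\big\}^\tau\le\gamma\,\varepsilon<\eta^\tau,
\]
provided $\varepsilon_0$ is small. The first entry is at least $\eta$, so the
second is less than $\eta$. On the concentric ball of half the radius,
$\{v>j+1\}$ therefore occupies a proportion less than $2^n\eta\le\frac14$. This
gives \eqref{every} for $j+1$.

\smallskip
\noindent\emph{Step 3: conclusion.}
Let $j=\lfloor t\rfloor-1\ge2$ and $w=\min\{(v-j)_+,1\}$, so that $r_j\le1$ and
$|\nabla w|=G_{j+1}$ a.e. If $y\in B_1$ and $v(y)>t$, then $w(y)=1$. On the
other hand, by \eqref{every}, $w(y+z)=0$ for a proportion at least $\eta$ of
the points $z\in B_{r_j}$. Hence, by Fubini's theorem, \eqref{transl} and
\eqref{log2},
\[
\eta\,|B_1\cap\{v>t\}|\le\fint_{B_{r_j}}\int_{B_1}|w(y+z)-w(y)|\,dy\,dz
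\le r_j\int_{B_2}G_{j+1}\,dx\le\gamma\,2^{-t}. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Take $h=\big\lceil(\mu(\rho)/\varepsilon_0^p)^\beta\big\rceil$. Then
$\varepsilon\le\varepsilon_0$ and $h\le\gamma[\mu(\rho)]^\beta$. Let
$g=\min\{v,T\}$. Theorem \ref{decay} gives $[g>t]_{B_1}\le\gamma2^{-t}$ for all
$t\ge0$, the set being empty when $t\ge T$. Therefore
\[
\fint_{B_1}2^{g/2}\,dx\le1+\int_0^\infty2^{t/2}\,[g>t]_{B_1}\,dt\le\gamma .
\]
Since $U\le m2^{2hv}$ and $M=m2^{2hT}$, we have $\min\{U,M\}\le m2^{2hg}$.
Write $\|f\|_\ell=\big(\fint_{B_\rho(x_0)}|f|^\ell\big)^{1/\ell}$, with the
usual meaning for $\ell=\infty$. In the original variables we have proved
\begin{equation}\label{trunc}
\big\|\min\{u,K\}\big\|_{1/(4h)}\le\gamma^{4h}
\Big\{\inf_{B_{\rho/2}(x_0)}u+\rho\Big\}.
\end{equation}

Now $u=\min\{u,K\}\cdot\max\{1,u/K\}$. So for $1/\theta\ge4h+1/s$, H\"older's
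inequality gives
\begin{equation}\label{holder}
\|u\|_\theta\le\big\|\min\{u,K\}\big\|_{1/(4h)}\,\big\|\max\{1,u/K\}\big\|_s .
\end{equation}
Let $d=\|u\|_{L^s(B_\rho(x_0))}$. For $s<\infty$, the definition of $K$ yields
\[
\big\|\max\{1,u/K\}\big\|_s
\le\bigg(1+\frac{2^n}{|B_1|}\Big(\frac d{\lambda(\rho)}\Big)^s\bigg)^{\frac1s}
\le\frac{C_2}{\lambda(\rho)} .
\]
For $s=\infty$ we have $K=\lambda(\rho)$, and this norm is at most
$(1+d)/\lambda(\rho)=C_2/\lambda(\rho)$. Finally choose $C_1$, depending only
on the data, so that $4h\le C_1[\mu(\rho)]^\beta$ and the constant in
\eqref{trunc} is at most $e^{C_1[\mu(\rho)]^\beta}$. Then \eqref{trunc} and
\eqref{holder} give \eqref{WH}. \qed

\section{Applications of Theorem \ref{main}}\label{appl}

Nothing in this section is needed for the proof. We first recall from
\cite[Lemma 2.2]{SSY} and \cite[Section 4]{CHS} how the theorem reaches
minimizers.

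\begin{example}
Let $\varPhi(x,t)/t^p$ be positive and non-decreasing in $t>0$, and let
$\varPhi(x,0)=0$. Suppose that $u\in W^{1,p}_{loc}(\Omega)$ is non-negative and
satisfies the Caccioppoli inequality
\[
\int_{B_{(1-\sigma)r}(y)}\varPhi\big(x,|\nabla(u-k)_-|\big)\,dx\le
\frac{c_1}{\sigma^q}\int_{B_r(y)}\varPhi\Big(x,\frac{(u-k)_-}r\Big)\,dx
\]
for the balls, levels and $\sigma$ of Definition \ref{def}. Integrate
$\varPhi(x,a)(b/a)^p\le\varPhi(x,a)+\varPhi(x,b)$, with $a=k/r$ and
$b=|\nabla u|$, over $B_{(1-\sigma)r}(y)\cap\{u<k\}$. The result is \eqref{DG}
with
\[
c=2^n(1+c_1),\qquad\delta=0,\qquad
\Lambda(y,r,k)=\frac{\sup_{B_r(y)}\varPhi(\cdot,k/r)}
{\inf_{B_r(y)}\varPhi(\cdot,k/r)} .
\]
Theorem \ref{main} applies as soon as this ratio satisfies $(\Lambda_s)$ and
$u\in L^s_{loc}(\Omega)$. For instance, let $\varPhi(x,t)=t^p+a(x)t^q$ with
$a\ge0$ and
\[
\osc_{B_r(y)}a\le A\big(r^{1+n/s}/\lambda(r)\big)^{q-p},
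\]
where $\lambda$ satisfies $(\lambda)$. Then
$\Lambda\le1+(k/r)^{q-p}\osc_{B_r(y)}a$, so $(\Lambda_s)$ holds with the
constant function $\mu\equiv1+A|B_1|^{-(q-p)/s}$. Further integrands, including
non-uniformly elliptic ones with $\delta>0$, are treated in
\cite[Section 4]{CHS}.
\end{example}

The last example adapts the usual exponential test for Harnack constants
(compare \cite[Remark 5.4]{AADKM}).

\begin{example}\label{sharp}
For $a\ge1$ let $\rho=e^{-9a}$, $\Omega=B_{8\rho}$ and
$u(x)=e^{-a(8+x_1/\rho)}$. Since $u\le1$ and $|\Omega|\le1$, we have
$\|u\|_{L^s(\Omega)}\le1$ for every $s$. For $k>0$,
\[
|\nabla(u-k)_-|^p=\frac1p\Big(\frac a\rho\Big)^{p-1}\partial_1(k^p-u^p)_+ .
\]
Let $B_{8r}(y)\subset\Omega$, so that $r\le\rho$. Multiply by a cut-off
function between $B_{(1-\sigma)r}(y)$ and $B_r(y)$ with gradient at most
$1/(\sigma r)$, and integrate by parts. This gives
\[
\int_{B_{(1-\sigma)r}(y)}|\nabla(u-k)_-|^p\,dx\le
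\frac{a^{p-1}}\sigma\Big(\frac kr\Big)^p\,|B_r(y)\cap\{u\le k\}| .
\]
So $u$ satisfies Definition \ref{def}, for any admissible $q$ and $\delta$,
with $c=2^n$, $\Lambda\equiv\mu\equiv a^{p-1}$ and $\lambda\equiv1$. By
Jensen's inequality, for every $\theta>0$,
\[
\bigg(\fint_{B_\rho}u^\theta\,dx\bigg)^{\frac1\theta}
\ge\exp\fint_{B_\rho}\log u\,dx=e^{-8a},
\qquad\text{while}\qquad
\inf_{B_{\rho/2}}u+\rho\le2e^{-17a/2}.
\]
The constant in \eqref{WH} must therefore be at least
$\frac12\exp\big(\frac12\mu^{1/(p-1)}\big)$. Letting $a\to\infty$ shows that in
the class of Definition \ref{def} no exponent $\beta<1/(p-1)$ is possible.
\end{example}

\end{document}
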